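\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\disk}{\mathbb D}
\newcommand{\D}{\mathcal D}
\newcommand{\Hd}{\mathcal H}
\newcommand{\Ch}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Confined elastic wires of positive thickness:\\ the spiral is optimal at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed elastic wire of length $L$ and thickness $t$ lies in the unit disk without overlapping itself, and covers the fraction $\phi=Lt/\pi$ of it. The ground state of this packing problem is generally taken to be a spiral wound against the wall. We prove that the spiral is asymptotically optimal at every density $\phi<1$. The least bending energy is
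\[
 \frac{\pi}{t}\log\frac1{1-\phi}+\bigl(c(\phi)+o(1)\bigr)L^{4/9}\qquad\text{as }L\to\infty,
\]
with $c(\phi)$ explicit. The expansion is uniform as $\phi\to0$, where it reduces to Mugnai's law for wires of zero thickness. The main step is a sharp inequality: if disjoint closed strips of any shape cover the fraction $\phi$ of the disk, then the integral of the squared curvature over them is at least $\pi\log\frac1{1-\phi}$, with equality only for concentric circles filling the outer annulus.
\end{abstract}

\section{Introduction}

Let $\gamma$ be a closed plane curve of class $C^{1,1}$ and length $L$, with unit tangent $\tau$, unit normal $\nu$ and curvature $\kappa$. We call $\gamma$ a \emph{wire of thickness $t$} if $|\kappa|\le2/t$ and the normal segments $\{\gamma(s)+z\nu(s):|z|<t/2\}$ are pairwise disjoint. Their union $T$ is the \emph{strip} of $\gamma$. It has area $Lt$ and is foliated by the curves parallel to $\gamma$, which we call \emph{leaves}. Let $\mathcal E_{L,t}$ be the class of wires of length $L$ and thickness $t$ whose strip lies in the unit disk $\disk$. We study
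\[
 m_{L,t}:=\inf_{\gamma\in\mathcal E_{L,t}}\B(\gamma),\qquad \B(\gamma):=\int_0^L\kappa^2\,ds,
\]
at a given \emph{packing fraction} $\phi:=Lt/\pi$.

There is an obvious candidate. A wire coiled tightly against the wall fills the annulus
\[
 \mathbb A_\phi:=\{a<r<1\},\qquad a:=\sqrt{1-\phi},
\]
with nearly concentric circles, and its energy is approximately
\[
 \B_0:=\frac1t\int_{\mathbb A_\phi}\frac{dA}{r^2}=\frac\pi t\log\frac1{1-\phi}.
\]
The classical lower bound $\B\ge L$, which follows from Chakerian's inequality \cite{Chakerian}, ignores the thickness. It falls short of $\B_0$ by the factor $\phi^{-1}\log\frac1{1-\phi}$, which is unbounded as $\phi\to1$. We close this gap at every density and also find the next term.

The constants of the zero-thickness problem \cite{Mugnai} are
\[
 S:=\int_0^\pi\sqrt{\sin\vartheta}\,d\vartheta,\qquad c_*:=\frac{32}{15}\,72^{1/4},\qquad
 c_1:=\frac95S^{10/9}\Bigl(\frac{5c_*}{8\pi}\Bigr)^{4/9}=5.223\ldots
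\]
The density enters through
\begin{equation}\label{eq:J}
 P(R):=\frac{a^{-2}+R^{-2}}{2R},\qquad J=J(\phi):=\frac2\phi\int_a^1P(R)^{3/4}\,dR,\qquad
 \delta_*:=\Bigl(\frac{8\pi S^2}{5c_*J}\Bigr)^{4/9}.
\end{equation}
Note that $J\ge1$, and $J\to1$ as $\phi\to0$.

\begin{theorem}\label{thm:main}
Let $\phi_1<1$. As $L\to\infty$, uniformly in all thicknesses $t>0$ with $\phi=Lt/\pi\le\phi_1$,
\[
 m_{L,t}=\frac\pi t\log\frac1{1-\phi}+\bigl(c_1J(\phi)^{4/9}+o(1)\bigr)L^{4/9}.
\]
This value is attained, to the stated accuracy, by a double spiral.
\end{theorem}

The leading term comes from two inequalities which involve no limit and no assumption on the shape of the wire.

\begin{theorem}\label{thm:packing}
\begin{enumerate}
\item[(i)] Let $T\subset\disk$ be a union of finitely many disjoint strips, of any thicknesses, with total area $\pi\phi<\pi$. Let $k$ be the curvature of the leaves. Then
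\[
 \int_Tk^2\,dA\ \ge\ \pi\log\frac1{1-\phi}.
\]
Equality holds if and only if the leaves are circles about the origin and $T=\mathbb A_\phi$ up to a null set.
\item[(ii)] For all $L$ and $t$, every $\gamma\in\mathcal E_{L,t}$ satisfies
\[
 \B(\gamma)\ \ge\ \frac\pi t\log\frac1{1-\phi+10^4\,t}.
\]
\end{enumerate}
\end{theorem}

The proof also describes the wires of low energy. They fill the annulus, run almost tangentially, and have a sharp fold next to the wall. Write $\Lambda(\gamma):=\B(\gamma)-\B_0$ for the \emph{excess}.

\begin{theorem}\label{thm:shape}
Fix $\phi_1<1$ and $K>0$. Let $\gamma\in\mathcal E_{L,t}$ with $\phi\le\phi_1$ and $L\to\infty$.
\begin{enumerate}
\item[(i)] If $\Lambda(\gamma)\le KL^{4/9}$, then
\[
 |T\,\triangle\,\mathbb A_\phi|=O(L^{-5/18}),\qquad \frac1L\int_0^L\langle\gamma,\tau\rangle^2\,ds=O(L^{-5/9}).
\]
\item[(ii)] If $\B(\gamma)=m_{L,t}+o(L^{4/9})$, then $\gamma$ contains an arc of length $o(1)$ which has a radial tangent, lies within $(\delta_*+o(1))L^{-4/9}$ of $\partial\disk$, and has bending energy $(\frac59+o(1))\Lambda(\gamma)$.
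\end{enumerate}
\end{theorem}

\subsection*{Background}

Bou\'e et al.\ \cite{Boue} found, in experiments and by following branches of equilibria, that a confined elastic ring with little friction winds into a spiral around an S-shaped core. Spirals also appear in the simulations of \cite{Stoop,Alben}, and the statistical theory of \cite{AddaBedia} takes the spiral as the ground state of a confined rod. The logarithmic growth of the energy as the spiral fills the container goes back to \cite{Boue}; see \cite[\S III]{Alben}. The same sum over concentric hoops underlies the spool model of DNA in a viral capsid \cite{Purohit}. So the expression $\B_0$ is not new. These works evaluate the energy on an assumed or computed shape, and we know of no earlier proof, at any positive density, that no other shape does better.

The rigorous theory has dealt with zero thickness. The confined problem was studied by Dondl, Mugnai and R\"oger \cite{DMR}, and its analogue for surfaces by M\"uller and R\"oger \cite{MR}. Wojtowytsch \cite{Woj} proved the upper bound $L+C\sqrt L$. Mugnai \cite{Mugnai} obtained the expansion $L+c_1L^{4/9}+O(L^{1/3})$, and pointed out that it describes the regime complementary to the one governed by excluded volume. Theorem~\ref{thm:main} covers both regimes, though with a less precise remainder.

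The mechanism behind the second term is taken from \cite{Mugnai}: one fold at the wall forces all other turns to dip beneath it. So are the two model problems giving $S$ and $c_*$; the constant $S$ occurs earlier in \cite{DG}. What is new here is Theorem~\ref{thm:packing} and the calibration which proves it. The same device then lets us price the fold and the dips inside a bundle of macroscopic width.

When all leaves are convex and nested, Theorem~\ref{thm:packing}(i) can be obtained by integrating Gage's inequality $\int\kappa^2ds\ge\pi\cdot\text{length}/\text{area}$ \cite{Gage}. That inequality fails for nonconvex curves, and a long wire in a disk is never convex.

Our argument starts instead from Chakerian's integration of $\frac d{ds}\langle\gamma,\tau\rangle$ and uses two further known ideas. The first is to weight each strand by the amount of material to one side of it, as in the interaction functionals of Glimm \cite{Glimm} and Bony \cite{Bony}. The second is the inequality $\int(u')^4u^{-2}\le9\int(u'')^2$ for positive periodic functions, familiar from the regularity theory of square roots \cite{LV}.

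\subsection*{Plan}

Section~\ref{sec:why} explains the argument informally, and Section~\ref{sec:notation} sets up coordinates. Section~\ref{sec:upper} builds the spiral. In Section~\ref{sec:lower}, the first three subsections prove Theorem~\ref{thm:packing}, and the remaining ones prove Theorems~\ref{thm:main} and~\ref{thm:shape}. Open problems are listed in Section~\ref{sec:remarks}. Two inequalities in two real variables are checked in the appendix.

\section{Why the spiral wins}\label{sec:why}

Nothing in this section is used in the proofs.

\subsection{Labelling the strands}

Theorem~\ref{thm:packing}(i) would be immediate if every closed curve satisfied $\int\kappa^2\,ds\ge\int r^{-2}\,ds$. But any circle which surrounds the origin off centre violates this. We must use the fact that strands cannot cross.

Given a point of the wire, push all the strands beyond it on its ray outward until they are packed against the wall. Let $R$ be the radius at which the point itself would then come to rest. Thus $R\ge r$. Since strands do not cross, $R$ is constant along a strand, except where the wire turns back somewhere above it. If there were no such turns, each strand would be confined to a disk of radius $R$ of its own. Chakerian's argument would charge it $R^{-2}$ per unit length, which is the right value.

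\subsection{The two losses}

Two effects spoil this. First, strands tilted by an angle $\psi$ take up more of the ray. The gap $R-r$ therefore grows inward at a rate close to $\psi^2/2$ even where there is no empty space, and the inner strands are charged too little. However, a strand confined to $\{r\le R\}$ pays about $\psi^4/(R-r)^2$ for being tilted. This controls the square of $\partial_r\log(R-r)$ along the ray, which is enough to recover the loss on every scale.

Second, a fold changes the labels of all the strands beneath it. The resulting loss is of order $1/(R-r)$, and so is the energy of the fold. Which one is larger is a matter of absolute constants, independent of the density. The appendix shows that the energy is larger.

\subsection{The second term}

A closed wire must turn back next to the wall. A fold of width $\delta$ costs $S^2/\delta$. A turn of radius $R$ which dips by $u(s)$ beneath it pays for the extra bending. It also becomes shorter, and the lost length must be stored at the inner radius $a$, at the price $a^{-2}$ per unit length. The total is $\int(2P(R)u+(u'')^2)\,ds$, whose least value at depth $\delta$ is $c_*P(R)^{3/4}\delta^{5/4}$. Summing over the turns leads to
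\begin{equation}\label{eq:balance}
 \min_{\delta>0}\Bigl(\frac{S^2}\delta+\frac{c_*J}{2\pi}L\delta^{5/4}\Bigr)=c_1J^{4/9}L^{4/9}.
\end{equation}
This elementary identity, the only formula we take from this section, has the unique minimiser $\delta=\delta_*L^{-4/9}$. There the first term is $\frac59$ of the sum.

\section{Notation}\label{sec:notation}

We take $\nu=i\tau$ and $\tau'=\kappa\nu$. The map $(s,z)\mapsto\gamma_z(s):=\gamma(s)+z\nu(s)$ onto $T$ is locally bi-Lipschitz, with Jacobian $1-z\kappa\in(0,2)$. Through it we regard $z$, $\tau$ and $\kappa$ as functions on $T$. The function $z$ is $C^1$ with gradient $\nu$. The leaf $\gamma_z$ has unit tangent $\tau$ and curvature $k=\kappa/(1-z\kappa)$.

Besides the area $dA$, we use the measure $d\sigma:=ds\,dz$ on $T$. Then
\begin{equation}\label{eq:measures}
 dA=(1-z\kappa)\,d\sigma,\qquad k\,dA=\kappa\,d\sigma,\qquad \int_T\kappa^2\,d\sigma=t\,\B(\gamma).
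\end{equation}

Polar coordinates are $(r,\theta)$, and $\rho:=\one_T$. On $T\setminus\{0\}$ define $\psi$ modulo $2\pi$ by $\tau=\cos\psi\,e_\theta+\sin\psi\,e_r$. With a prime denoting the arclength derivative along a leaf,
\begin{equation}\label{eq:frame}
 r'=\sin\psi,\qquad\theta'=\frac{\cos\psi}r,\qquad\psi'=\frac{\cos\psi}r-k.
\end{equation}
We abbreviate
\[
 \alpha:=\sin^2\psi,\qquad\beta:=|\sin\psi\cos\psi|=\sqrt{\alpha(1-\alpha)}.
\]
Constants $C$ and the symbols $O$, $o$ may depend on $\phi_1$ and $K$, and are uniform in $t$ and $\gamma$. Observe that $t\le\pi/L$.

\section{The upper bound}\label{sec:upper}

\subsection{The optimal dip}

Let $q:=72^{1/4}$. Define $v(s):=\frac q{18}(q-|s|)^3-\frac1{24}(q-|s|)^4$ for $|s|\le q$, and $v:=0$ elsewhere. This function is even, of class $C^{2,1}$, and nonincreasing in $|s|$. It satisfies $v(0)=1$ and $\int(2v+(v'')^2)=c_*$. The following is the dip lemma of \cite[\S5.7]{Mugnai}, rescaled. We recall its short proof.

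\begin{lemma}\label{lem:dip}
Let $P\ge1$, $d\ge0$ and $w\ge qd^{1/4}$. If $u\in W^{2,2}(-w,w)$ is nonnegative and $u(0)\ge d$, then
\[
 \int_{-w}^w\bigl(2Pu+(u'')^2\bigr)\,ds\ \ge\ c_*P^{3/4}d^{5/4}.
\]
For $d>0$, equality holds for $u(s)=d\,v\bigl((P/d)^{1/4}s\bigr)$.
\end{lemma}

\begin{proof}
By scaling assume $P=d=1$, and restrict to $(-q,q)$. By convexity, the integral minus $c_*$ is at least $2\int\bigl(u-v+v''(u-v)''\bigr)$. Since $v''''=-1$ on $(-q,0)$ and on $(0,q)$, two integrations by parts turn this into $\frac83q(u(0)-1)+\frac23q(u(q)+u(-q))\ge0$.
\end{proof}

\subsection{The competitor}

We adapt the curve of \cite{Mugnai}, letting the width of the dips vary from turn to turn. Set
\[
 \delta:=\delta_*L^{-4/9},\qquad p:=t(1+C_0\delta^{3/2}),
\]
with $C_0$ to be chosen. Then $p=o(\delta^2)$.

\emph{The arms.} For $\varrho\in[a/2,1]$ let $u(\varrho,\cdot)$ be the $2\pi$-periodic function with
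\[
 u(\varrho,\theta)=\delta\,v\bigl((P(\varrho)/\delta)^{1/4}\varrho\,\theta\bigr),\qquad|\theta|\le\pi.
\]
It is nonincreasing in $\varrho$, because $\varrho^4P(\varrho)$ is increasing. For $i=0,1$ and $\theta\ge0$, consider the polar graphs
\[
 f_i(\theta):=\varrho_i(\theta)-u(\varrho_i(\theta),\theta),\qquad\varrho_i(\theta):=1-2\delta^2-p\,(\theta/\pi-i).
\]
We modify them on $[0,\pi/2]$. There we omit the term $u$ from $f_1$, and we add $(\delta^2+p\theta/\pi)\chi(\theta)$ to both graphs, where $0\le\chi\le1$ is a fixed smooth cutoff equal to $1$ near $0$ and to $0$ near $\pi/2$. Then
\[
 f_1(0)=1-\delta^2+p,\qquad f_0(0)=1-\delta^2-\delta,\qquad f_0'(0)=f_1'(0)=0.
\]
All slopes are $O(\delta^{3/4})$. Any two passes of the arms over the same direction have radii differing by at least $p$.

\emph{The fold.} With $d:=\delta+p$, join the two outer ends by the arc
\[
 \theta=-\frac{2d}S\sqrt{\sin\vartheta},\qquad r=f_1(0)-\frac dS\int_0^\vartheta\sqrt{\sin\vartheta'}\,d\vartheta',\qquad0\le\vartheta\le\pi.
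\]
In the flat $(\theta,r)$-plane it has tangent $-(\cos\vartheta,\sin\vartheta)$, curvature $Sd^{-1}\sqrt{\sin\vartheta}$, length $O(\delta)$ and energy $S^2/d$. The map $(\theta,r)\mapsto re^{i\theta}$ changes its length element by a factor $1+O(\delta)$ and the size of its curvature by $O(1)$. So the fold has energy $S^2/\delta+O(1)$.

\emph{The connector.} Stop arm $i$ at the angle $\Theta+i\pi$, where $\Theta\in\frac\pi2+\pi\mathbb N$. Continue it to the origin along the circle through the origin which is tangent to it. The two circular arcs are symmetric about the origin, so they join with a common tangent. Their length and energy are $O(1)$.

Each of these arcs is the polar graph of a concave function of $\theta$, over an angle less than $\pi/2$, and so lies below the affine function $\varrho_i$. It also lies below $f_i$, because its radius is $O(\delta^{1/4})$ wherever $u\ne0$.

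Let $\Gamma$ be the resulting closed curve, with $\Theta$ the least value for which its length $L'$ is at least $L$. Then $L'=L+O(1)$. Formula \eqref{eq:baseline} below shows that $\varrho_i\ge a-o(1)$ throughout.

\begin{lemma}\label{lem:thick}
For a suitable $C_0$ and all large $L$, the curve $\Gamma$ is a wire of thickness $t':=t(1+\delta^{3/2})$ whose strip lies in $\disk$.
\end{lemma}

\begin{proof}
The curve is $C^{1,1}$, with $|\kappa|\le C/\delta$ and $r\le1-\delta^2+p$. So only the disjointness of the normal segments needs proof.

It suffices to show that any two points at distance less than $t'$ are joined by a subarc of length $o(\delta)$. Indeed, if their normal segments met at $\xi$, then $\langle\Gamma-\xi,\tau\rangle$ would vanish at both ends of that subarc. But its derivative $1+\kappa\langle\Gamma-\xi,\nu\rangle$ is positive there.

Suppose the points lie on different passes of the arms, at distance $d_0<t'$. The differences $d_r$, $d_\theta$ of their radii and directions satisfy $d_r^2+d_\theta^2/C\le d_0^2$. By Cauchy--Schwarz,
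\[
 p\le|d_r|+C\delta^{3/4}|d_\theta|\le(1+C\delta^{3/2})\,d_0,
\]
with $C$ independent of $C_0$. This is impossible for $C_0$ large.

The same estimate separates each half of the connector from the other passes, since it lies below the continuation of its own arm and those passes lie above it. The two halves lie on externally tangent circles. They come within $t'$ of each other only at distance $O(\sqrt t)=o(\delta)$ from the origin.

The fold lies in $\{-C\delta\le\theta\le0,\ r\ge1-\delta^2-\delta\}$. For $\theta=O(\delta)$, every pass other than the two attached to it has $r\le1-2\delta^2-\delta+O(\delta^{5/2})$, and so is far more than $t'$ away. The two attached passes lie in $\theta\ge0$. The fold is within $t'$ of the ray $\theta=0$ only within $O(t)$ of its endpoints.
\end{proof}

\subsection{Assembly}

\begin{proposition}\label{prop:upper}
For $\phi\le\phi_1$ and large $L$, $\ m_{L,t}\le\B_0+c_1J^{4/9}L^{4/9}+CL^{1/3}$.
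\end{proposition}

\begin{proof}
On the arms, $u=O(\delta)$, $u_\theta=O(\delta^{3/4})$ and $u_{\theta\theta}=O(\delta^{1/2})$. A polar graph has
\[
 \kappa^2\,ds=\frac{(f^2+2f_\theta^2-ff_{\theta\theta})^2}{(f^2+f_\theta^2)^{5/2}}\,d\theta.
\]
The modified initial pieces contribute $O(1)$. Elsewhere on the arms,
\[
 (\kappa^2-a^{-2})\,ds=\Bigl[(\varrho^{-2}-a^{-2})\varrho+2\varrho P(\varrho)u+\varrho^{-3}u_{\theta\theta}^2+2\varrho^{-2}u_{\theta\theta}+O(\delta^{3/2})\Bigr]d\theta.
\]
The remainder integrates to $O(L\delta^{3/2})=O(L^{1/3})$. Within the same error we may freeze $\varrho$ on each dip in the terms containing $u$. Then the term linear in $u_{\theta\theta}$ integrates to zero. By Lemma~\ref{lem:dip}, the other two give $c_*P(\varrho)^{3/4}\delta^{5/4}$ per dip.

Let $\lambda$ be the integral of $\varrho\,d\theta$ over both arms down to a given value of $\varrho$. Apart from the first half turn, $d\lambda=2\pi\varrho\,|d\varrho|/p$. Hence
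\begin{equation}\label{eq:baseline}
 \varrho^2=1-\frac{t\lambda}\pi+O(\delta^{3/2}),\qquad0\le\lambda\le L_0,\qquad L_0=L+O(L\delta^{5/4}).
\end{equation}
The function $(1-t\lambda/\pi)^{-1}-a^{-2}$ vanishes at $\lambda=L$, has slope $O(t)$, and has integral $\B_0-a^{-2}L$ over $[0,L]$. Since $t(L-L_0)^2=o(1)$, the first term in the bracket contributes $\B_0-a^{-2}L+O(L^{1/3})$.

There is one dip for each increment $2\pi\varrho$ of $\lambda$. So the sum of $P^{3/4}$ over the dips is
\[
 \frac1t\int_a^1P^{3/4}\,dR+O(L^{4/9})=\frac{LJ}{2\pi}+O(L^{4/9}).
\]
Adding the fold and the connector,
\[
 \B(\Gamma)=\B_0+\frac{S^2}\delta+\frac{c_*J}{2\pi}L\delta^{5/4}+O(L^{1/3}).
\]
Finally, shrink $\Gamma$ by the factor $L/L'=1-O(1/L)$. This changes the energy by $O(1)$. The thickness remains at least $t$, because $1/L=o(\delta^{3/2})$. Now apply \eqref{eq:balance}.
\end{proof}

\section{The lower bound}\label{sec:lower}

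Up to the end of Section~\ref{sec:log}, $T$ may be any finite union of disjoint strips in $\disk$, each with either orientation.

\subsection{The packed radius}

We count strands with a weight which is almost $1$ for small tilt and vanishes for radial strands. Put
\[
 b(\psi):=\tfrac32\cos\psi-\tfrac12\cos^3\psi,\qquad c:=b\cos\psi=1-\tfrac12\alpha-\tfrac12\alpha^2.
\]
Then $b_\psi=-\frac32\sin^3\psi$, $|b|\le1$, and $1-\alpha\le c\le1$. For $\eps>0$ define the \emph{packed radius}
\begin{equation}\label{eq:R}
 R(r,\theta):=1+\eps-\int_r^1(\rho c)(r_0,\theta)\,dr_0.
\end{equation}
Along each ray $R$ is nondecreasing, $R-r$ is nonincreasing, and $R-r\ge\eps$. Set
\[
 j:=r\rho\,b_\psi\,\psi',\qquad\Sigma(r,\theta):=\int_r^1j(r_0,\theta)\,dr_0.
\]
By \eqref{eq:measures} and \eqref{eq:frame}, $j\in L^1(dr\,d\theta)$.

\begin{lemma}\label{lem:label}
After a change on a null set of rays, $R$ is continuous on $[0,1]\times S^1$ and belongs to $W^{1,1}$, with
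\begin{equation}\label{eq:gradR}
 \partial_rR=\rho c,\qquad\partial_\theta R=-r\rho\,b\sin\psi-\Sigma.
\end{equation}
It is absolutely continuous on almost every leaf, and there
\begin{equation}\label{eq:transport}
 R'=-\Sigma\,\theta'.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be a test function supported away from the origin. The leaves are closed, and $dA$ is their arclength times $dz$. Hence $\int_T(bg)'\,dA=0$. This says that $\operatorname{div}(\rho b\tau)=\rho b_\psi\psi'$ in distributions, or in polar coordinates
\[
 \partial_r(r\rho\,b\sin\psi)+\partial_\theta(\rho c)=j\qquad\text{on }(0,\infty)\times S^1.
\]
Everything vanishes for $r>1$, so integration in $r$ gives \eqref{eq:gradR}.

Thus $|\partial_rR|\le1$, and $|\partial_\theta R|$ is bounded by the integrable function $1+\int_0^1|j|\,dr$ of $\theta$ alone. This gives the continuous representative. In the coordinates $(s,z)$ it is locally $W^{1,1}$ away from the origin, so it is absolutely continuous on almost every leaf. There
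\[
 R'=\sin\psi\,\partial_rR+\frac{\cos\psi}r\,\partial_\theta R=-\frac{\cos\psi}r\,\Sigma.\qedhere
\]
\end{proof}

The cancellation in the last line is where we use that only one leaf passes through each point.

\subsection{A master identity}

Let $\Phi(r,R,\psi)$ be $2\pi$-periodic in $\psi$ and smooth on $\{0\le r\le1,\ r+\eps\le R\le1+\eps\}$. We also allow smooth functions of $(r,\max(R,a),\psi)$, with $\Phi_R:=0$ for $R\le a$. Evaluating $\Phi$ and its partial derivatives at the packed radius, define
\begin{equation}\label{eq:ZGD}
 \begin{gathered}
 Z(r,\theta):=-\int_0^r\rho\,\Phi_R\cos\psi\,dr_0,\qquad G:=\Phi_\psi+Z\,b_\psi,\\
 \D:=2\Phi_r\sin\psi+\frac{2G\cos\psi}r-G^2.
 \end{gathered}
\end{equation}
The functions $Z$ and $G$ are bounded, and $\D$ is integrable on $T$.

\begin{proposition}\label{prop:master}
We have
\begin{equation}\label{eq:master1}
 \int_Tk^2\,dA=\int_T(k-G)^2\,dA+\int_T\D\,dA.
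\end{equation}
If $T$ is the strip of $\gamma\in\mathcal E_{L,t}$, then also
\begin{equation}\label{eq:master2}
 t\,\B(\gamma)=\int_T\bigl[(\kappa-G)^2-z\kappa G^2\bigr]d\sigma+\int_T\D\,dA.
\end{equation}
\end{proposition}

\begin{proof}
The derivative of $\Phi$ integrates to zero over almost every leaf, so
\[
 \int_T\bigl(\Phi_r\sin\psi+\Phi_\psi\psi'+\Phi_RR'\bigr)dA=0.
\]
By \eqref{eq:transport} and Fubini's theorem on each ray,
\[
 \int_T\Phi_RR'\,dA=-\iint\rho\,\Phi_R\cos\psi\;\Sigma\,dr\,d\theta=\iint Zj\,dr\,d\theta=\int_TZb_\psi\psi'\,dA.
\]
Inserting $\psi'=\cos\psi/r-k$ gives
\[
 \int_TGk\,dA=\int_T\Bigl(\Phi_r\sin\psi+\frac{G\cos\psi}r\Bigr)dA.
\]
Both identities follow by expanding the squares and using \eqref{eq:measures}.
\end{proof}

\subsection{The logarithm}\label{sec:log}

Write
\[
 x:=\frac rR\in[0,1),\qquad y:=\sqrt{1-x^2},\qquad\zeta:=\frac25\,\frac{x^2}{Ry^2},\qquad\Hd:=\frac{x\,\alpha^2}{R^2y^4}.
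\]
In this subsection we take
\begin{equation}\label{eq:Phi}
 \Phi:=\frac1R\Bigl(\frac x{1+y}\sin\psi+\frac{x^2}{5y^2}\sin^3\psi\Bigr)=\frac{1-y}r\sin\psi+\frac\zeta2\sin^3\psi,
\end{equation}
so that
\begin{equation}\label{eq:G}
 G=\frac{1-y}r\cos\psi+\frac32\,\alpha\,(\zeta\cos\psi-Z\sin\psi).
\end{equation}
The first step bounds the nonlocal quantity $Z$ by a local one.

\begin{lemma}\label{lem:Z}
On almost every ray, $|Z|\le\zeta$.
\end{lemma}

\begin{proof}
Let $N:=\frac12x(3-x^2)\in[0,1]$. Differentiating along the ray, with $\partial_rR=\rho c$, we find
\[
 \frac{d\zeta}{dr}=\frac{4x}{5R^2y^4}\,(1-\rho cN),\qquad
 \Bigl|\frac{dZ}{dr}\Bigr|=\frac{4x}{5R^2y^4}\,\rho\,\Bigl(\frac54\beta y^3+\frac12\alpha\beta N\Bigr).
\]
By Lemma~\ref{lem:A} the second expression is at most the first. Both $Z$ and $\zeta$ vanish at $r=0$.
\end{proof}

\begin{lemma}\label{lem:density}
Almost everywhere in $T$,
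\[
 \D\ \ge\ \frac1{R^2}\Bigl(1+\frac{x\,(x-c)_+}{y^2}\Bigr)+\frac{\Hd}{500}.
\]
\end{lemma}

\begin{proof}
Put $e:=\frac35x^3/y^2$ and $n:=\cos\psi-(Z/\zeta)\sin\psi$. By \eqref{eq:G}, $\cos\psi-rG=y\cos\psi-e\alpha n$. Hence
\begin{align*}
 r^2\D&=2r^2\Phi_r\sin\psi+\cos^2\psi-(\cos\psi-rG)^2\\
 &=\frac{2x^2\alpha}{y(1+y)}+\frac{4x^3\alpha^2}{5y^4}+x^2(1-\alpha)+2ye\alpha\,n\cos\psi-e^2\alpha^2n^2.
\end{align*}
The first term is at least $x^2\alpha$. By Lemma~\ref{lem:Z}, $n^2\le1+2\beta$ and $n\cos\psi\ge\cos^2\psi-\beta$. The last quantity is nonnegative if $\alpha\le\frac12$, and is always at least $-\alpha/4$. Dividing by $x^2$,
\[
 R^2\D\ \ge\ 1+\frac{x\alpha^2}{y^4}\Bigl(\frac45-\frac9{25}x^3(1+2\beta)-\frac3{10}y^3\one_{\{\alpha>1/2\}}\Bigr).
\]
If $\alpha>0$, Lemma~\ref{lem:B} shows that the bracket is at least $y^2(x-c)_+/\alpha^2+\frac1{500}$. If $\alpha=0$, then $c=1>x$ and the claim is immediate.
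\end{proof}

This lower bound dominates an exact derivative along each ray. Define the packing fraction in the direction $\theta$, and its regularised complement, by
\[
 \phi(\theta):=2\int_0^1\rho\,r\,dr,\qquad V(\theta):=1-\phi(\theta)+2\eps.
\]
The mean of $\phi(\theta)$ over $S^1$ is $\phi$.

\begin{proposition}\label{prop:log}
$\displaystyle\int_T\D\,dA\ \ge\ \frac12\int_0^{2\pi}\log\frac1{V(\theta)}\,d\theta+\frac1{500}\int_T\Hd\,dA$.
\end{proposition}

\begin{proof}
On a fixed ray let
\[
 \mu(r):=\frac2{R^2}\int_0^r\rho\,r_0\,dr_0\in[0,x^2],\qquad U:=-\tfrac12\log(1-\mu).
\]
Then $d\mu/dr=2\rho\,(x-c\mu)/R$. Since $\mu/(1-\mu)\le x^2/y^2$,
\[
 \frac{dU}{dr}=\frac\rho R\Bigl(x+\frac{\mu\,(x-c)}{1-\mu}\Bigr)\ \le\ \frac{\rho\,r}{R^2}\Bigl(1+\frac{x\,(x-c)_+}{y^2}\Bigr).
\]
We have $U(0)=0$ and $1-\mu(1)=1-\phi(\theta)(1+\eps)^{-2}\le V(\theta)$. Integrate in $r$ and $\theta$, and use Lemma~\ref{lem:density}.
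\end{proof}

Since $Ry^2=(1+x)(R-r)$, for $\eps\le1$ we have
\begin{equation}\label{eq:Hlower}
 \Hd\ \ge\ \frac{r\alpha^2}{8(R-r)^2}\ \ge\ \frac{r\alpha^2}{32}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
(i) Combine \eqref{eq:master1}, Proposition~\ref{prop:log} and \eqref{eq:Hlower}, and let $\eps\downarrow0$. This gives
\begin{equation}\label{eq:raywise}
 \int_Tk^2\,dA\ \ge\ \frac12\int_0^{2\pi}\log\frac1{1-\phi(\theta)}\,d\theta+\frac1{16000}\int_Tr\alpha^2\,dA.
\end{equation}
The inequality follows by Jensen's inequality. Equality forces $\alpha\equiv0$, so the leaves are circles about the origin and $k^2=r^{-2}$. Among subsets of $\disk$ of area $\pi\phi$, the integral of $r^{-2}$ is least exactly for $\mathbb A_\phi$, where it equals $\pi\log\frac1{1-\phi}$.

(ii) Take $\eps:=4000\,t$. We must absorb the term $z\kappa G^2$ in \eqref{eq:master2}. By \eqref{eq:G} and Lemma~\ref{lem:Z}, $|G|\le R^{-1}+x\alpha/(Ry^2)$. Also $R\ge Ry^2\ge\eps$. Hence
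\[
 \lambda:=t|G|\le\tfrac12,\qquad t|G|^3\le4tR^{-3}+\frac{\Hd}{1000}.
\]
The expression
\[
 (\kappa-G)^2-z\kappa G^2+\lambda G^2(1-z\kappa)=\kappa^2-2\kappa G\bigl(1+\tfrac12(1+\lambda)zG\bigr)+(1+\lambda)G^2
\]
is nonnegative, because $|zG|\le\lambda/2$ and $(1+\frac38\lambda)^2\le1+\lambda$. So \eqref{eq:master2} gives
\[
 t\B\ \ge\ \int_T\bigl(\D-t|G|^3\bigr)dA.
\]

On almost every ray, $R\ge\eps+\int_0^1(1-\rho)\,dr\ge V/2$. Together with $R\ge r$, this yields $\int_0^1R^{-3}r\,dr\le3/V$. Moreover $12t/V\le\frac12\log(1+48t/V)$, because $48t\le V$. Proposition~\ref{prop:log} and Jensen's inequality now give
\begin{equation}\label{eq:stable}
 t\B\ \ge\ \pi\log\frac1{1-\phi+8048\,t}+\frac1{1000}\int_T\Hd\,dA,
\end{equation}
which implies (ii).
\end{proof}

\subsection{Wires of small excess}

From now on $\gamma\in\mathcal E_{L,t}$, $\phi\le\phi_1$, $L$ is large, and
\[
 \Lambda=\Lambda(\gamma)\le KL^{4/9}.
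\]
By Proposition~\ref{prop:upper}, this is no restriction in Theorem~\ref{thm:main} when $K$ is large. We keep $\eps=4000\,t$ and set
\[
 \eta:=tL^{4/9},\qquad\bar R:=\max(R,a),\qquad h:=\bar R-r>0,\qquad\omega:=(\bar R-a)^{1/2}.
\]
Then $\eta\le\pi L^{-5/9}$ and $t=o(\eta)$. Also $\eta=o(1-a)$, since $1-a\ge Lt/2\pi$. As $\B\le CL$, the measures $d\sigma$ and $dA$ differ in total variation by at most $t^2\int|\kappa|\,ds\le Ct$.

The function $h$ measures the depth of a strand below its own packed position. It takes over the role played in \cite{Mugnai} by the distance to the wall. Define
\[
 G_0:=\frac{r\cos\psi}{\bar R^2},\qquad\Pi:=2P(\bar R)-\frac h{\bar R^4}\ \ge\ \frac18,\qquad Y:=\iint_{\{r>a/8\}}|j|\,dr\,d\theta.
\]
To a set $I$ of parameters we assign the nonnegative \emph{charge}
\[
 \Ch(I):=\frac1t\int_I\int_{-t/2}^{t/2}\bigl[(\kappa-G_0)^2+\Pi h\bigr]dz\,ds.
\]

\begin{proposition}\label{prop:budget}
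We have
\begin{equation}\label{eq:budget}
 \Ch(\mathbb R/L\mathbb Z)\le\Lambda+o(L^{4/9}),\qquad\int_T(\alpha+h)\,dA+Y\le C\eta.
\end{equation}
Moreover, there is $r_1\in(a/4,a/2)$ such that $|R(r_1,\theta)-a|\le C\eta$ for all $\theta$.
\end{proposition}

\begin{proof}
Write $I_\alpha:=\int_T\alpha\,dA$ and $I_h:=\int_Th\,dA$. By \eqref{eq:stable} and \eqref{eq:Hlower},
\begin{equation}\label{eq:hardy}
 \int_T\frac{r\alpha^2}{h^2}\,dA\le C\eta.
\end{equation}
By Cauchy--Schwarz, $I_\alpha\le C\sqrt\eta$. So $\bar\eta:=\eta+I_\alpha$ tends to zero.

\emph{Step 1: a second calibration.} Apply \eqref{eq:master2} with $\Phi:=r\sin\psi/\bar R^2$. Now $G=G_0+Zb_\psi$. Since $\cos^2\psi\le c$,
\[
 |Z|\le Cr\Bigl(\int_0^r\rho c\,\one_{\{R>a\}}\,dr_0\Bigr)^{1/2}\le Cr\omega.
\]
Hence $|G|\le C$ and $|G-G_0|\le Cr\alpha\omega$. It follows that
\[
 \D\ \ge\ \frac1{\bar R^2}+\frac{(2\bar R-h)h}{\bar R^4}-C\alpha\omega.
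\]

Let $g:=a^{-2}-\bar R^{-2}$, so that $0\le g\le C\omega$. Where $g>0$ we have $h=R-r$, and
\[
 \frac{cR}r\ \ge\ (1-\alpha)\Bigl(1+\frac hR\Bigr)\ \ge\ 1+\frac hR-2\alpha.
\]
Using $\rho c=\partial_rR$ we obtain
\begin{align*}
 \int_Tg\Bigl(1+\frac h{\bar R}-2\alpha\Bigr)dA&\le\iint gR\,\partial_rR\,dr\,d\theta\\
 &\le2\pi\int_a^{1+\eps}(a^{-2}-R^{-2})R\,dR=a^{-2}Lt-t\B_0+O(t).
\end{align*}
On the other hand, $\int_T\bar R^{-2}dA=a^{-2}Lt-\int_Tg\,dA$ and $\Pi=(2\bar R-h)\bar R^{-4}+g/\bar R$. So, with $X:=\int_T(\kappa-G)^2d\sigma$, identity \eqref{eq:master2} gives
\begin{equation}\label{eq:local}
 X+\int_T\Pi h\,dA\ \le\ t\Lambda+Ct+C\int_T\alpha\omega\,dA.
\end{equation}

In particular $X+I_h\le C\bar\eta$. By \eqref{eq:measures} and \eqref{eq:frame}, $Y\le CI_\alpha+C\int_T\alpha|\kappa|\,d\sigma$. Since $\alpha|\kappa|\le(\kappa-G)^2+C\alpha$, also $Y\le C\bar\eta$.

\emph{Step 2: $h\omega^2$ is uniformly small.} Let $\Omega(r)$ be the oscillation of $R(r,\cdot)$. By \eqref{eq:gradR}, for almost every $r>a/8$,
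\begin{equation}\label{eq:osc}
 \Omega(r)\le\int_0^{2\pi}r\rho\,|\sin\psi|\,d\theta+Y.
\end{equation}
On $\{r\le a/2\}$ we have $h\ge a/2$, so $T$ meets this disk in area at most $C\bar\eta$. Hence $\Omega(r_1)\le C\bar\eta$ for some $r_1\in(a/4,a/2)$.

Next, $(1+\eps)^2-R(r_1,\theta)^2=2\int_{r_1}^1\rho cR\,dr$, and $|cR-r|\le2\alpha+h$. Integrating in $\theta$ and using $|T|=\pi(1-a^2)$, we see that the mean of $R(r_1,\cdot)^2$ is $a^2+O(\bar\eta)$. Thus
\[
 |R(r_1,\theta)-a|\le C\bar\eta\qquad\text{for all }\theta.
\]

For $r\le r_1$ this already gives $h\omega^2\le C\bar\eta$. For $r\ge r_1$, the monotonicity of $R-r$ gives $(R-r)\bigl(R-R(r_1,\theta)\bigr)\le\int_{r_1}^r\rho h\,dr_0$. Since $h\omega^2=(R-r)(R-a)_+$, it follows that
\begin{equation}\label{eq:mean}
 \int_0^{2\pi}(h\omega^2)(r,\theta)\,d\theta\le C\bar\eta.
\end{equation}
The function $\Omega$ is $2$-Lipschitz, and $\int_{r_1}^1\Omega\,dr\le C\bar\eta^{1/2}$ by \eqref{eq:osc}. So $\Omega\le C\bar\eta^{1/4}$ on $[r_1,1]$. With \eqref{eq:mean}, this proves $h\omega^2\le C\bar\eta^{1/4}$ everywhere.

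\emph{Step 3: absorption.} Splitting $T$ at $r=a/2$ and using \eqref{eq:hardy}, we get $\int_T\alpha^2h^{-2}dA\le C(\eta+I_h)$. By Step 2,
\[
 \alpha\omega\le C\bar\eta^{1/8}\alpha h^{-1/2}\le C\bar\eta^{1/8}(\alpha^2h^{-2}+h).
\]
Hence $\int_T\alpha\omega\,dA=o(\eta+I_h)$. Now \eqref{eq:local} gives $X+I_h\le C\eta$, and so $\int_T\alpha\omega\,dA=o(\eta)$. Also $I_\alpha\le\int_T(\alpha^2h^{-2}+h^2)\,dA\le C\eta$. Thus $\bar\eta\le C\eta$ in all the estimates above.

Finally, $\int_T(G-G_0)^2d\sigma=o(\eta)$. So in \eqref{eq:local} we may replace $G$ by $G_0$, and $dA$ by $d\sigma$, at a cost $o(\eta)$. Dividing by $t$ gives the bound on $\Ch$.
\end{proof}

By \eqref{eq:gradR}, any two points $\xi_1,\xi_2$ of $\{a/8<r\le1\}$ satisfy
\begin{equation}\label{eq:modulus}
 |R(\xi_1)-R(\xi_2)|\le C|\xi_1-\xi_2|+Y.
\end{equation}
Along leaves more is true.

\begin{lemma}\label{lem:constant}
Consider a compact arc of a leaf in $\{r>a/8\}$, on which the lifted polar angle has oscillation at most $2\pi$. If $\cos\psi$ has no zero on it, or if $\sin\psi$ has no zero on it, then $R$ has oscillation at most $2Y$ on it.
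\end{lemma}

\begin{proof}
The corresponding arcs of nearby leaves satisfy the same hypotheses, with $4\pi$ in place of $2\pi$. Since $R$ is continuous, it is enough to treat almost all of these. So we may assume that \eqref{eq:transport} holds and, by Fubini's theorem, that $\int_{a/8}^1|j(r_0,\theta)|\,dr_0$ is integrable along the arc. On any subarc $E$, the change of $R$ is then
\[
 -\int_E\Sigma\,d\theta=-\int_{a/8}^1\Bigl(\int_{E\cap\{r<r_0\}}j(r_0,\theta)\,d\theta\Bigr)dr_0.
\]
If $\cos\psi\ne0$, then $\theta$ is monotone and covers each direction at most twice. If $\sin\psi\ne0$, then $E\cap\{r<r_0\}$ is a single arc, and the inner integral equals the integral between the lifted angles of its endpoints. In both cases the inner integral is at most $2\int_0^{2\pi}|j(r_0,\theta)|\,d\theta$ in absolute value.
\end{proof}

The room available to the outermost strands is measured by
\[
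 \Delta:=\max\bigl\{R-r:\ (r,\theta)\in[0,1]\times S^1,\ R(r,\theta)\ge1-4Y\bigr\}.
\]
We show that a small $\Delta$ makes the fold expensive, and that a large $\Delta$ makes the dips expensive. Fix $M$ with $c_*M^{5/4}>2\pi(K+1)$.

\subsection{The cost of the fold}

\begin{proposition}\label{prop:fold}
Suppose $\Delta\le ML^{-4/9}$. Then $\gamma$ contains an arc $F$ of length $o(1)$, with a radial tangent at some point, on which $R\ge1-4Y$ and $r\ge1-\Delta-4Y$. It satisfies
\[
 \Ch(F)=(1+o(1))\int_F\kappa^2\,ds\ \ge\ \frac{S^2-o(1)}{\Delta+4Y}.
\]
\end{proposition}

\begin{proof}
\emph{Finding a radial tangent.} Let $\gamma(s_0)$ be a point of $\gamma$ of largest radius. The strip reaches at most $t/2$ beyond that radius, so $R(\gamma(s_0))\ge1$. In particular $|\gamma(s_0)|\ge1-\Delta$.

Follow $\gamma$ from $s_0$ in each direction, until $\cos\psi=0$, or $r=\frac12$, or the polar angle has changed by $2\pi$. By Lemma~\ref{lem:constant} and continuity, $R\ge1-2Y$ on these two arcs. Hence $r\ge1-2Y-\Delta$ there, and the second alternative does not occur.

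Suppose the third alternative occurs in both directions. Then $\gamma$ contains a polar graph $r=f(\theta)$ over an interval of length $4\pi$, with its maximum at the midpoint. By the intermediate value theorem, $f(\theta+2\pi)=f(\theta)$ for some $\theta$. As $\gamma$ is embedded, the graph covers all of $\gamma$. By \eqref{eq:modulus}, $R\ge1-C\eta$ on all of $T$. But along almost every ray $R$ rises from $a+O(\eta)$ to $1+\eps$, and it increases only inside $T$. This contradicts $\eta=o(1-a)$.

So there is $s^*$ with $\cos\psi(s^*)=0$ and $R(\gamma(s^*))\ge1-2Y$.

\emph{Pricing it.} Let $\psi_0:=L^{-1/9}$, and let $F$ be the component of $\{|\sin\psi|>\sin\psi_0\}$ on $\gamma$ which contains $s^*$. The radius is monotone on $F$.

Lemma~\ref{lem:constant} applies to every compact subarc of $F$ through $s^*$ of length at most $\frac14$. On such a subarc $R\ge1-4Y$, and so $1-\Delta-4Y\le r\le1$. Its length is therefore at most $(\Delta+4Y)/\sin\psi_0=O(L^{-1/3})$. Consequently $F$ itself is that short and obeys the same bounds. In particular $\int_F|\sin\psi|\,ds\le\Delta+4Y$.

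On each side of $s^*$, the function $|\sin\psi|$ passes from $1$ to $\sin\psi_0$. As in \cite{Mugnai}, Cauchy--Schwarz gives
\[
 S-o(1)=2\int_{\psi_0}^{\pi/2}\sqrt{\sin\vartheta}\,d\vartheta\le\int_F|\psi'|\,|\sin\psi|^{1/2}ds\le\Bigl((\Delta+4Y)\int_F(\psi')^2ds\Bigr)^{1/2}.
\]
Finally, $\kappa=-\psi'+O(1)$ on $F$, while $G_0$ and $\Pi h$ are bounded.
\end{proof}

\subsection{The cost of the passages beneath it}

\begin{proposition}\label{prop:dips}
Let $\Delta_M:=\min(\Delta,ML^{-4/9})$. There is a set $W$ of parameters, with $R<1-4Y$ on $\gamma(W)$, such that
\[
 \Ch(W)\ \ge\ \frac{c_*J}{2\pi}\,L\,\Delta_M^{5/4}-o(L^{4/9}).
\]
\end{proposition}

\begin{proof}
Let $w:=qM^{1/4}L^{-1/9}$. For a large constant $C_2$, put
\[
 f(R):=P(R)^{3/4}\,\one_{[a+C_2\eta,\ 1-C_2\eta]}(R).
\]
Choose a ray on which \eqref{eq:R} holds and which passes sufficiently close to a point realising $\Delta$. By continuity, and by the monotonicity of $R$ and $R-r$, every point of this ray with $f(R)\ne0$ satisfies
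\begin{equation}\label{eq:deep}
 R-r\ge\Delta-\eta,\qquad r>r_1>a/4.
\end{equation}

\emph{Counting the passages.} Along the ray $|\partial_rz|=|\cos\psi|$, and $c=|b|\,|\cos\psi|$. The area formula gives
\[
 \int_{-t/2}^{t/2}\ \sum_{\gamma_z\cap\,\text{ray}}|b|\,f(R)\ dz=\int_0^1\rho c\,f(R)\,dr=\int f\,dR\ \ge\ \frac{tLJ}{2\pi}-C\eta.
\]
Call a crossing $\gamma_z(s_i)$ with $f(R)\ne0$ \emph{good} if $\cos\psi$ has no zero on $\gamma_z([s_i-2w,s_i+2w])$, and \emph{bad} otherwise. These arcs lie in $\{r>a/8\}$. An arc of length $o(1)$ there, on which $\cos\psi\ne0$, meets the ray at most once. So the windows $W_i:=[s_i-w,s_i+w]$ of the good crossings of one leaf are disjoint.

At a bad crossing, $|b|\le\int|b_\psi\psi'|$, the integral being taken along the leaf up to the nearest zero of $\cos\psi$. For the reason just given, those of these arcs which run forward are disjoint, and so are those which run backward. So bad crossings contribute at most $CY\le C\eta$ to the left-hand side above.

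Hence there is a leaf $\gamma_z$ whose good crossings, with packed radii $R_i$, satisfy
\begin{equation}\label{eq:count}
 \sum_iP(R_i)^{3/4}\ \ge\ \frac{LJ}{2\pi}-CL^{4/9}.
\end{equation}
Let $W:=\bigcup_iW_i$.

\emph{Pricing one passage.} By Lemma~\ref{lem:constant} and \eqref{eq:modulus}, $|R-R_i|\le C_3\eta$ on the whole piece of strip over $W_i$. Here $C_3$ does not depend on $C_2$. So for $C_2$ large, $a\le R<1-4Y$ on that piece.

On $W_i$ define
\[
 u(s):=R_i+C_3\eta-|\gamma(s)|.
\]
Then $u\ge0$, because $r\le R$. By \eqref{eq:deep}, $u(s_i)\ge\Delta-C\eta$. On the piece of strip, $h=u+O(\eta)$, and $G_0$ differs by $O(u+\eta)$ from the value of $\cos\psi/r$ at $\gamma(s)$. By \eqref{eq:frame}, $u''=\cos\psi\,(\kappa-\cos\psi/r)$ along $\gamma$. Thus
\[
 |u''|\le|\kappa-G_0|+C(u+\eta),\qquad\Pi h\ge2P(R_i)u-Cu^2-C\eta.
\]

Suppose first that $\max u\le L^{-1/5}$. Young's inequality with parameter $L^{-1/10}$ gives
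\[
 (\kappa-G_0)^2+\Pi h\ \ge\ (1-CL^{-1/10})\bigl(2P(R_i)u+(u'')^2\bigr)-C\eta.
\]
Apply Lemma~\ref{lem:dip} with $d=(\Delta_M-C\eta)_+$. Since $\eta w=O(L^{-2/3})$, we get
\[
 \Ch(W_i)\ \ge\ P(R_i)^{3/4}\bigl(c_*\Delta_M^{5/4}-o(L^{-5/9})\bigr).
\]

If instead $\max u>L^{-1/5}$, then $\int_{W_i}u\ge\frac14L^{-2/5}$, because $u$ is $1$-Lipschitz and $L^{-1/5}=o(w)$. As $\Pi\ge\frac18$ and $\frac25<\frac59$, the same bound on $\Ch(W_i)$ holds.

Sum over $i$, using \eqref{eq:count} and $\Ch\ge0$.
\end{proof}

\subsection{The sharp constant}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, Proposition~\ref{prop:dips}, \eqref{eq:budget} and the choice of $M$ show that $\Delta\le ML^{-4/9}$. So Proposition~\ref{prop:fold} applies. The sets $F$ and $W$ are disjoint, since $R\ge1-4Y$ on one and $R<1-4Y$ on the other. Put $\delta:=\Delta+4Y=\Delta+O(L^{-5/9})$. Then
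\begin{equation}\label{eq:final}
 \Lambda+o(L^{4/9})\ \ge\ \Ch(F)+\Ch(W)\ \ge\ \frac{S^2-o(1)}\delta+\frac{c_*J}{2\pi}L\delta^{5/4}-o(L^{4/9}).
\end{equation}
By \eqref{eq:balance}, the right-hand side is at least $(c_1J^{4/9}-o(1))L^{4/9}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
(i) The product $\langle\gamma_z,\tau\rangle=r\sin\psi$ does not depend on $z$. So $t\int\langle\gamma,\tau\rangle^2ds\le\int_T\alpha\,d\sigma\le C\eta$, which is the second estimate.

At $r=a$, inequality \eqref{eq:mean} reads $\int(R(a,\theta)-a)^2d\theta\le C\eta$. Since $1\le c+\alpha$,
\[
 |T\cap\{r<a\}|\le C\eta+\int_0^{2\pi}\bigl(R(a,\theta)-R(r_1,\theta)\bigr)d\theta\le C\sqrt\eta.
\]
The sets $T$ and $\mathbb A_\phi$ have equal area, so $|T\triangle\mathbb A_\phi|$ is twice the left-hand side.

(ii) Now both inequalities in \eqref{eq:final} are equalities up to $o(L^{4/9})$. The minimiser in \eqref{eq:balance} is unique, so $\delta=(\delta_*+o(1))L^{-4/9}$. Hence $\Ch(F)=(1+o(1))S^2/\delta=(\frac59+o(1))\Lambda$, and $F$ is the required arc.
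\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\subsection*{Direction by direction}

Inequality \eqref{eq:raywise} is stronger than Theorem~\ref{thm:packing}(i), because it charges each direction for its own packing fraction. A packing which is nearly complete in one sector is therefore expensive, however much room is left elsewhere.

\subsection*{Close packing}

As $\phi\to1$, formula \eqref{eq:J} gives $J(\phi)^{4/9}\sim2(1-\phi)^{-1/3}$, so the fold becomes narrower and more expensive. Theorem~\ref{thm:packing} holds without restriction in this limit. The remainder in Theorem~\ref{thm:main}, however, is controlled only when $\phi$ stays away from $1$. We do not know the size of the excess when $1-\phi$ decays like a power of $t$.

\subsection*{Exact minimisers}

Theorem~\ref{thm:shape} determines the bulk of a minimiser and the size of its outer fold. It does not show that there is only one fold, or that the wire crosses the core in a single S-shaped arc. Such features can change the energy by $O(1)$, which is below our accuracy.

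\subsection*{Other containers}

The packed radius uses rays from the centre, so the proof is specific to the disk. For other convex containers it is open at which densities the layers parallel to the wall are optimal. In a three-dimensional ball the strands are no longer ordered along rays, and the corresponding question for the spool models of \cite{Purohit} needs a different idea.

\section{Tool and computational resource disclosure}

This paper was written by a large language model. The proofs use no computer calculation. They have not been checked by a human referee.

\appendix
\section{Elementary computations}

Throughout, $x,\alpha\in[0,1]$, and
\[
 y=\sqrt{1-x^2},\qquad N=\tfrac12x(3-x^2),\qquad\beta=\sqrt{\alpha(1-\alpha)},\qquad c=1-\tfrac12\alpha-\tfrac12\alpha^2.
\]

\begin{lemma}\label{lem:A}
$\ (c+\frac12\alpha\beta)\,N+\frac54\beta y^3\le1$.
\end{lemma}

\begin{proof}
Since $\beta\le\alpha+\frac14(1-\alpha)$,
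\[
 c+\tfrac12\alpha\beta\ \le\ 1-\tfrac38\alpha-\tfrac18\alpha^2\ \le\ A:=\sqrt{1-\tfrac34\alpha}.
\]
For the last step, the difference of the squares is $\frac1{64}\alpha^2(1-\alpha)(7+\alpha)\ge0$.

Put $B:=\frac54\beta$ and $D:=\sqrt{A^2+4B^2}$. The derivative of $AN+By^3$ in $x$ is $\frac32y(Ay-2Bx)$. So the maximum is attained at $x=A/D$, and it equals $(D^2+A^2)/2D$. This is at most $1$ exactly when
\[
 |D-1|\le\sqrt{1-A^2}=\tfrac12\sqrt{3\alpha}.
\]
The lower bound on $D$ holds because $D\ge A\ge A^2\ge1-\sqrt{1-A^2}$. After squaring, the upper bound follows from $\sqrt\alpha\,(19-25\alpha)\le4\sqrt3$. The left-hand side is largest at $\alpha=\frac{19}{75}$, where it equals $\frac{38}3\sqrt{19/75}<6.4<4\sqrt3$.
\end{proof}

\begin{lemma}\label{lem:B}
For $\alpha>0$,
\[
 Q:=\frac9{25}x^3(1+2\beta)+\frac3{10}y^3\one_{\{\alpha>1/2\}}+\frac{y^2(x-c)_+}{\alpha^2}\ \le\ 0.797\ <\ \frac45-\frac1{500}.
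\]
\end{lemma}

\begin{proof}
The first term is always at most $0.72\,x^3$. If $x\le c$, then $Q\le0.72\,(x^3+y^3)\le0.72$. So assume $x>c$, and note that
\begin{equation}\label{eq:quot}
 \frac{x-c}{\alpha^2}=\frac12+\frac1{2\alpha}-\frac{1-x}{\alpha^2}.
\end{equation}

\emph{Case 1: $x\le\frac34$.} The right-hand side of \eqref{eq:quot} is nonincreasing in $1/\alpha\ge1$, so it is at most $x$. Hence
\[
 Q\le0.72\,x^3+(0.3+x)(1-x^2)=0.3+x-0.3\,x^2-0.28\,x^3.
\]
This polynomial increases on $[0,\frac34]$, and its value at $\frac34$ is $0.763125$.

In the remaining cases put $u:=y^2/\alpha$. Since $1-x\ge y^2/2$, formula \eqref{eq:quot} shows that the last term of $Q$ is at most $\frac12y^2+\frac12u-\frac12u^2$.

\emph{Case 2: $x>\frac34$ and $\alpha\le\frac14$.} Here $\frac9{25}(1+2\beta)\le\frac9{25}(1+\frac{\sqrt3}2)<0.672$. So
\[
 Q\le0.672\,x^2+\tfrac12y^2+\tfrac18\le0.797.
\]

\emph{Case 3: $x>\frac34$ and $\alpha>\frac14$.} Here $(1-x^3)/y^2=x+\frac1{1+x}>1.3$, so $x^3\le1-1.3\,y^2$. Also $y<\frac23$, so $0.3\,y^3\le0.2\,y^2$. Therefore
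\[
 Q\le0.72-\bigl(0.436-0.2\cdot\one_{\{\alpha>1/2\}}\bigr)\alpha u+\tfrac12u-\tfrac12u^2.
\]
The product of the bracket and $\alpha$ is at least $0.109$. Hence
\[
 Q\le0.72+0.391\,u-\tfrac12u^2\le0.72+\tfrac12(0.391)^2<0.797.\qedhere
\]
\end{proof}

\end{document}
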